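\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainresult}{Main Result}
\numberwithin{equation}{section}

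\title{Nonexistence and finiteness of universal optima\\ in the Lee metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which the continuous Lee metric admits a universally optimal crystal. There is a universally optimal periodic subset of $(\R^n,\ell_1)$ if and only if $n=1$. For $n\ge2$ and any rational polyhedral norm, a given periodic set minimizes the exponential or the Riesz energy only for a discrete set of parameters.
For every length $n\ge2$ there is a constant $K$, independent of $q$, such that each universally optimal linear code in $\Z_q^n$ has size at most $K$ or index at most $K$. The same dichotomy holds for all distance invariant codes, and hence for all codes whose universal optimality can be proved by the Fourier linear program. For $n=2$ it holds for arbitrary codes.
The proof deforms a minimizer by a $\Q$-linear map of its coordinates. This forces its distances to be commensurable, which places many pairs at corners of the norm, where they are unstable.
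\end{abstract}

\section{Introduction}

Let $C$ be an $M$-point subset of the torus $\Z_q^n$, equipped with the Lee distance $d_L$. Its energy for a potential $f$ is
\[
E_f(C)=\frac1M\sum_{\substack{x,y\in C\\x\ne y}}f(d_L(x,y)).
\]
The code $C$ is \emph{universally optimal} if no $M$-point set has smaller energy for any potential with $(-1)^j\Delta^jf\ge0$ for all $j\ge0$, where $\Delta f(r)=f(r+1)-f(r)$. In particular, such a code minimizes the energy of every exponential $c^r$ with $0<c<1$. We ask at which sizes these codes can exist.

The notion comes from Cohn and Kumar~\cite{CK}, who considered spheres and periodic subsets of Euclidean space. In the Euclidean setting, the known universal optima are the integers~\cite{CK}, the $E_8$ and Leech lattices~\cite{CKMRV}, and the triangular lattice~\cite{OAI}. No lattice has the property in dimensions $3$, $5$, $6$ and $7$, see~\cite{FSZ}, but the list of dimensions that contain a universal optimum is not known. In Hamming space the examples are plentiful. Every MDS code is universally optimal~\cite{AB,CZ}, so for fixed $0<k<n$ there is a universally optimal linear code with $q^k$ words for every large prime power $q$.

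For the Lee metric, Bouman, Draisma, and van Leeuwaarden~\cite{BDL} proved the optimality of checkerboards on certain even tori. Zhang~\cite{Zhang} extended this to all even tori, found further examples at densities such as $1/3$ and $1/5$, and decided when a universal optimum exists at the independence number of the torus. Xu's equidistant designs~\cite{Xu} give examples with few points. For fixed $n\ge2$, each of these families has bounded size or density bounded away from zero. The whole range
\[
M\to\infty,\qquad M/q^n\to0
\]
lies between the two. It is the range of the MDS codes, and it contains natural candidates, such as the perfect planar codes of Golomb and Welch~\cite{GW}. After rescaling it becomes the problem of Cohn and Kumar in $\R^n$, with the $\ell_1$ norm in place of the Euclidean norm.

Our first result settles this continuous problem in all dimensions. A norm is \emph{rational polyhedral} if its unit ball is a polytope with rational vertices. A \emph{ground state} of $f$ is a set of density one whose energy per point is at most that of every periodic set of density one.

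\begin{mainresult}[Corollary~\ref{cor:periodic}]\label{main:space}
Let $n\ge2$, and give $\R^n$ a rational polyhedral norm. For a periodic set $P$, the set of $a>0$ such that $P$ is a ground state of $e^{-ar}$ has no accumulation point in $(0,\infty)$. The set of $a>n$ such that $P$ is a ground state of $r^{-a}$ has no accumulation point in $(n,\infty)$. In particular, $(\R^n,\ell_1)$ contains a universally optimal periodic set if and only if $n=1$.
\end{mainresult}

The conclusion also holds for aperiodic Delone sets of finite local complexity. Since $e^{-ar}$ is completely monotone both in $r$ and in $r^2$, it does not matter which of the two conventions is used to define universal optimality. The closest earlier work for general norms that we know is that of B\'etermin and Furlanetto~\cite{BF}. They proved planar crystallization for the sticky disk potential, and studied the Riesz energy of planar lattices numerically.

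The proof requires no knowledge of the ground states or of the densest packings of cross-polytopes. It plays two necessary conditions against each other. First, the difference of two points of a ground state should not lie at a corner of the norm, because a small random displacement would then lower the energy to first order. For the $\ell_1$ norm, this says that points do not share coordinates. Second, let $\varphi:\R\to\R$ be $\Q$-linear, and move each point $x$ in the direction $(\varphi(x_1),\ldots,\varphi(x_n))$. A distance $r$ then changes at the rate $\varphi(r)$. If the set is optimal for many potentials, this rate must be proportional to $r$. All distances are therefore commensurable, and the pigeonhole principle produces the forbidden pairs.

The use of $\Q$-linear maps to prove commensurability is the idea of the familiar proof of Dehn's theorem on squared rectangles~\cite{Dehn}. Separating an equilibrium condition distance by distance goes back to Leech~\cite{Leech}. Distance sets of well-distributed sets in polygonal norms were studied through their additive structure by Konyagin and \L aba~\cite{KL}.

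The argument is stable enough to apply to sequences of codes. A code is \emph{distance invariant} if the number of codewords at each distance from a codeword $x$ does not depend on $x$.

\begin{mainresult}[Theorem~\ref{thm:codes} and Corollary~\ref{cor:invariant}]\label{main:codes}
For every $n\ge2$ there is a constant $K(n)$ with the following property. For all $q$, a distance invariant universally optimal code $C\subseteq\Z_q^n$ satisfies
\[
|C|\le K(n)\qquad\text{or}\qquad |C|\ge q^n/K(n).
\]
This applies to every universally optimal linear code, and to every code that attains the Fourier linear programming bound for all completely monotone potentials.
\end{mainresult}

Thus the Lee metric has no counterpart of the Reed--Solomon codes. If $0<k<n$ and $q$ is large, no linear code with $q^k$ words is universally optimal. Over all alphabets together, the universally optimal linear codes of length $n$ lift to only finitely many lattices, up to scaling. In the plane, we can remove the assumption on the code.

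\begin{mainresult}[Theorems~\ref{thm:plane} and~\ref{thm:codes}]\label{main:plane}
There is an absolute constant $K$ such that $\Z_q^2$ contains no universally optimal $M$-point set whenever $K<M<q^2/K$.
\end{mainresult}

We expect the same statement for arbitrary codes when $n\ge3$, but we do not prove it. What we show is that a sequence of counterexamples would need an unbounded number of distinct distances within a fixed multiple of the minimum distance. Our constants come from compactness and are not explicit.

Section~\ref{sec:prelim} introduces minimizing sequences, and Section~\ref{sec:variation} proves a variational inequality for them. Section~\ref{sec:few} applies it to sets with few distances, and Section~\ref{sec:plane} to arbitrary planar sets. Section~\ref{sec:tori} transfers these results to Lee tori.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, and we fix a rational polyhedral norm
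\[
\norm z=\max_{s\in S}s\cdot z,
\]
where $S=-S\subset\Q^n$ is the vertex set of the dual unit ball. The set $S$ spans $\R^n$, and each of the closed cones
\[
\Delta_s=\{z:s\cdot z=\norm z\}\qquad(s\in S)
\]
has nonempty interior. The \emph{corner set} is
\[
W=\bigcup_{s\ne s'}(\Delta_s\cap\Delta_{s'}).
\]
A vertex of the unit ball lies on at least two facets, so $W$ contains the line through it, which is rational. For the $\ell_1$ norm, $S=\{\pm1\}^n$ and $W$ is the union of the coordinate hyperplanes.

We let a $\Q$-linear map $\varphi:\R\to\R$ act on vectors coordinatewise. If $z\in\Delta_s$, the rationality of $s$ gives $s\cdot\varphi(z)=\varphi(\norm z)$. Hence, for all $z\in\R^n$ and $\eps\in\R$,
\begin{equation}\label{eq:dehn}
|\varphi(\norm z)|\le\norm{\varphi(z)},\qquad
\norm{z+\eps\varphi(z)}\ge\norm z+\eps\varphi(\norm z).
\end{equation}

In Sections~\ref{sec:prelim}--\ref{sec:plane}, a \emph{potential} is a $C^2$ function $f:(0,\infty)\to(0,\infty)$ such that $f'<0$ and, for some $\sigma>n$,
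\[
f(r)+r|f'(r)|+r^2|f''(r)|=O(r^{-\sigma})\qquad(r\to\infty).
\]
We use the \emph{exponential family} $f_a(r)=e^{-ar}$ with parameter interval $(0,\infty)$, and the \emph{Riesz family} $f_a(r)=r^{-a}$ with parameter interval $(n,\infty)$.

A set is \emph{$\delta$-separated} if its distinct points have distance at least $\delta$. Such a set $X$ has $O(\rho^n)$ points in each ball of radius $\rho\ge\delta$. Summing over dyadic shells gives, uniformly in $x\in\R^n$,
\begin{equation}\label{eq:tail}
\sum_{y\in X,\ \norm{y-x}\ge\rho}\norm{y-x}^{-\sigma}=O(\rho^{n-\sigma})\qquad(\rho\ge\delta).
\end{equation}

Put $Q_L=[0,L)^n$. For a finite set $X$, let
\[
H_f(X)=\sum_{\substack{x,y\in X\\x\ne y}}f(\norm{y-x}).
\]
A \emph{periodic set} $P$ is a nonempty finite union of cosets of a full rank lattice. Its energy per point is
\[
E_f(P)=\lim_{L\to\infty}\frac{H_f(P\cap Q_L)}{|P\cap Q_L|}.
\]
Let $e(f)$ be the infimum of $E_f(P)$ over periodic sets of density one. Dilation lowers the energy, so $E_f(P)\ge e(f)$ also when the density exceeds one. A separated set $P$, periodic or not, is a \emph{ground state} of $f$ if
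\[
\lim_{L\to\infty}L^{-n}|P\cap Q_L|=1,\qquad
\limsup_{L\to\infty}L^{-n}H_f(P\cap Q_L)\le e(f).
\]
Other densities reduce to this case by scaling.

To treat infinite sets and codes together, we work with finite pieces. A \emph{sample} of side $L$ is a list $\X=(X_1,\ldots,X_m)$ of finite subsets of $Q_L$. Its volume is $v=mL^n$, and its size is $N=\sum_j|X_j|$. For a function $F$ of $j$, $x$ and $y$, write
\[
\langle F\rangle_{\X}=\frac1v\sum_{j=1}^m\ \sum_{\substack{x,y\in X_j\\x\ne y}}F(j,x,y).
\]
The \emph{pair measure} of $\X$ is defined by $\int g\,d\kappa_{\X}=\langle g(y-x)\rangle_{\X}$.

\begin{definition}
A sequence of samples $\X_k$ is \emph{regular} if $L_k\to\infty$, $N_k/v_k\to1$, all its sets are $\delta$-separated for one $\delta>0$, and the pair measures converge vaguely to a measure $\kappa$. It is \emph{$f$-minimizing} if in addition
\[
\int f(\norm z)\,d\kappa(z)\le e(f).
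\]
\end{definition}

The first three conditions bound the pair measures locally, so the fourth always holds along a subsequence. By~\eqref{eq:tail}, the convergence $\int g\,d\kappa_{\X_k}\to\int g\,d\kappa$ extends to every $g$ that is continuous on $\R^n\setminus\{0\}$ and is $O(\norm z^{-\sigma})$ at infinity.

We will extend Lipschitz maps from subsets of $\R^n$ to all of $\R^n$ one coordinate at a time. This multiplies the Lipschitz constant by a bounded factor, and by truncation it can preserve a bound on the coordinates.

\section{A variational inequality for minimizing sequences}\label{sec:variation}

A Lipschitz deformation changes both the energy of a sample and the volume that it occupies. We first show that any finite set of small enough volume can be rearranged into a periodic competitor. Choose $\beta>0$ so that $\norm z\ge\delta$ whenever some $|z_i|\ge\beta$.

\begin{lemma}\label{lem:repack}
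Let $Y_1,\ldots,Y_m$ be finite $\delta$-separated sets with $N\ge1$ points in total. Suppose that $Y_j$ meets $\nu_j$ of the cubes $\ell b+Q_\ell$, $b\in\Z^n$, and put $\nu=\sum_j\nu_j$. If $\nu(\ell+\beta)^n\le N$, then
\[
\sum_jH_f(Y_j)\ge\bigl(e(f)-\omega(\ell)\bigr)N,
\]
where $\omega(\ell)\to0$ as $\ell\to\infty$, and $\omega$ depends only on $f$, $\delta$ and the norm.
\end{lemma}

\begin{proof}
Translate the $\nu$ occupied cubes, together with the points of the corresponding $Y_j$ in them, to the positions $(\ell+\beta)(i,0,\ldots,0)+Q_\ell$, $0\le i<\nu$. Extend this arrangement by the lattice $(\ell+\beta)(\nu\Z\times\Z^{n-1})$. The result is a $\delta$-separated periodic set of density at least one. Its energy per period is therefore at least $e(f)N$.

Pairs within one cube contribute at most $\sum_jH_f(Y_j)$. By~\eqref{eq:tail}, a point at distance more than $\sqrt\ell$ from the boundary of its cube receives $O(\ell^{(n-\sigma)/2})$ from the other cubes. Each cube has $O(\ell^{n-1/2})$ remaining points, and each of them receives $O(1)$. Since $\nu\ell^n\le N$, the pairs in different cubes contribute $O(\ell^{(n-\sigma)/2}+\ell^{-1/2})N$.
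\end{proof}

The next proposition is the basic necessary condition. The number $\lambda$ in it is defined without reference to the potential, which will allow us to compare different potentials.

\begin{proposition}\label{prop:variation}
Let $(\X_k)$ be $f$-minimizing. For each set $X_{k,j}$ of $\X_k$, let $u_{k,j}:\R^n\to\R^n$ be a map with Lipschitz constant at most $B$. Suppose that
\begin{equation}\label{eq:lambda}
\lambda_k:=\frac1{nv_k}\sum_j\int_{Q_{L_k}}\dv u_{k,j}\ \longrightarrow\ \lambda.
\end{equation}
Write $z=y-x$ and $w=u_{k,j}(y)-u_{k,j}(x)$. Then, for $0<\eps<\eps_0$,
\begin{equation}\label{eq:variation}
\limsup_{k\to\infty}\Bigl\langle\,|f'(\norm z)|\,\bigl(\norm{z+\eps w}-(1+\eps\lambda)\norm z\bigr)\Bigr\rangle_{\X_k}\le A\eps^2.
\end{equation}
The constants $\eps_0$ and $A$ depend only on $f$, $\delta$, $B$ and the norm.
\end{proposition}

\begin{proof}
Implied constants depend only on the listed data, and we often omit the index $k$. Note that $\lambda=O(1)$. For small $\eps$, the map $T_j=\mathrm{id}+\eps u_j$ is a bi-Lipschitz homeomorphism of $\R^n$, with Jacobian $1+\eps\dv u_j+O(\eps^2)$ almost everywhere. Thus
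\[
\sum_j\vol T_j(Q_L)=\bigl(1+n\eps\lambda_k+O(\eps^2)\bigr)v.
\]
Put $\gamma=1-\eps\lambda-A_0\eps^2$. If the constant $A_0$ is large enough and $\eps$ is small, then for all large $k$,
\[
\gamma^n\sum_j\vol T_j(Q_L)\le(1-2\eps^2)v.
\]
For small $\eps$, the sets $Y_j=\gamma T_j(X_j)$ are $\delta/2$-separated.

We apply Lemma~\ref{lem:repack} with $\delta/2$ in place of $\delta$. Fix $\ell$ such that $(1+\beta/\ell)^n\le1+\eps^2$ and $\omega(\ell)\le\eps^2$. Every grid cube that meets $Y_j$ lies in the image under $\gamma T_j$ of an $O(\ell)$-neighborhood of $Q_L$. This neighborhood has volume $L^n+O(\ell L^{n-1})$. Consequently,
\[
\nu(\ell+\beta)^n\le(1+\eps^2)\bigl(1-2\eps^2+o(1)\bigr)v\le N
\]
for large $k$, and the lemma gives
\begin{equation}\label{eq:lower}
\liminf_{k\to\infty}\frac1v\sum_jH_f(Y_j)\ge e(f)-\eps^2.
\end{equation}

For a pair in $X_j$, put $r=\norm z$ and $t=\norm{z+\eps w}-(1+\eps\lambda)r$. Then $t=O(\eps r)$, and the corresponding distance in $Y_j$ is
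\[
\gamma\norm{z+\eps w}=r+t+O(\eps^2r).
\]
By Taylor's formula, the value of $f$ at this distance is $f(r)-|f'(r)|t+O(\eps^2r^{-\sigma})$. Summing and using~\eqref{eq:tail}, we obtain
\[
\frac1v\sum_jH_f(Y_j)=\langle f(r)\rangle_{\X_k}-\langle|f'(r)|t\rangle_{\X_k}+O(\eps^2).
\]
The first term on the right has limit at most $e(f)$. Comparison with~\eqref{eq:lower} proves~\eqref{eq:variation}.
\end{proof}

Our first application shows that the corners of the norm are unstable. A single potential suffices here.

\begin{corollary}\label{cor:corner}
If a regular sequence is $f$-minimizing for some potential $f$, then $\kappa(W)=0$.
\end{corollary}

\begin{proof}
Assign to all points of the sample independent random vectors, uniform in $[-1,1]^n$. Because the sets are separated, every realization extends to maps $u_{k,j}$ with values in $[-1,1]^n$ and a uniformly bounded Lipschitz constant. The divergence theorem gives $\lambda_k=O(1/L_k)$, so $\lambda=0$.

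Let $\eta$ be the difference of two of the random vectors, and put
\[
\psi_\eps(z)=\E\norm{z+\eps\eta}-\norm z.
\]
This function is continuous and bounded. It is nonnegative because $\eta$ is symmetric and the norm is convex. If $z\in\Delta_s\cap\Delta_{s'}$ with $s\ne s'$, then
\[
\norm{z+\eps\eta}+\norm{z-\eps\eta}\ge2\norm z+\eps\,|(s-s')\cdot\eta|.
\]
Hence $\psi_\eps\ge c_0\eps$ on $W$, for a constant $c_0>0$.

Fix a small $\eps>0$. For each $k$, choose a realization for which the average in~\eqref{eq:variation} is at least its expectation. Proposition~\ref{prop:variation} gives
\[
c_0\eps\int_W|f'(\norm z)|\,d\kappa\le\int|f'(\norm z)|\,\psi_\eps(z)\,d\kappa\le A\eps^2.
\]
Divide by $\eps$ and let $\eps\to0$. Since $f'$ never vanishes, $\kappa(W)=0$.
\end{proof}

\section{Configurations with few distances}\label{sec:few}

We now show that optimality for many potentials forces the corner pairs that Corollary~\ref{cor:corner} forbids. Call a set \emph{$R_0$-dense} if it meets every open axis-parallel cube of side $R_0$. The sets in the next theorem, and their distances, may vary with $k$.

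\begin{theorem}\label{thm:few}
For every $R_0>0$ there is a number $R$, depending only on $R_0$ and the norm, with the following property. Let $P_k\subset\R^n$ be $\delta$-separated and $R_0$-dense sets, each having at most $t$ distinct distances in $(0,R]$. Suppose that the sets $X_k=P_k\cap Q_{L_k}$, viewed as samples with $m=1$, form a regular sequence. Then, for either the exponential or the Riesz family, the set
\[
\mathcal A=\{a:(X_k)\text{ is $f_a$-minimizing}\}
\]
has no accumulation point in the parameter interval.
\end{theorem}

\begin{proof}
Divide $\R^n$ into the \emph{cells} $R_0b+Q_{R_0}$, $b\in\Z^n$, and choose a point $p_b\in P_k$ in each cell. Two cells are \emph{adjacent} if they share a facet. Let $\rho_0$ be the diameter of $Q_{2R_0}$. A \emph{step} of $P_k$ is a nonzero difference $x-y$ of its points with $\norm{x-y}\le\rho_0$. Distinct points in equal or adjacent cells differ by a step.

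Each cone $\Delta_s$ contains arbitrarily large balls. We can therefore choose $R$, depending only on $R_0$ and the norm, so that for every step $x-y$ and every $s\in S$ there is a point $p\in P_k\setminus\{x,y\}$ with
\begin{equation}\label{eq:witness}
x-p,\ y-p\in\Delta_s,\qquad \norm{x-p},\ \norm{y-p}\le R.
\end{equation}
It follows that $s\cdot(x-y)=\norm{x-p}-\norm{y-p}$ takes at most $t^2$ values. Since $S$ spans $\R^n$, the set $P_k$ has at most $t^{2n}$ steps.

Suppose that $\mathcal A$ has an accumulation point in the parameter interval. Passing to a subsequence changes neither $\kappa$ nor $\mathcal A$.

\medskip\noindent\emph{Rounding the points.}
We may assume that the number of steps is constant, and that they can be listed as $v_{k,i}$ with $v_{k,i}\to v_i$. For the step $v=v_{k,i}$, write $v^*=v_i$, and put $0^*=0$. Let $\Gamma(\rho)$ be the finite set of sums of at most $\rho$ of the vectors $v_i$, with repetition allowed.

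If a sum of at most four steps is zero, the sum of the starred vectors belongs to $\Gamma(4)$ and tends to zero with $k$. For large $k$, it must vanish. Closed paths in the grid $\Z^n$ are generated by backtracks and unit squares. Hence there are vectors $p_b^*$ with
\[
p_{b'}^*-p_b^*=(p_{b'}-p_b)^*
\]
for all adjacent cells. For a point $x\in P_k$ in the cell $b$, define $x^*=p_b^*+(x-p_b)^*$. Here a star on a point refers to this definition, and a star on a step refers to its limit.

Distinct points $x,y\in P_k$ are joined through the points $p_b$ by a path of at most $B\norm{y-x}$ steps, where $B$ is independent of $k$. Summing along the path gives
\begin{equation}\label{eq:round}
y^*-x^*\in\Gamma(B\norm{y-x}),\qquad
\norm{(y^*-x^*)-(y-x)}\le\eta_k\norm{y-x},
\end{equation}
with $\eta_k\to0$. Once $\eta_k\le1/2$, the map $x\mapsto x^*$ is injective, and all the rounded differences belong to the fixed set
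\[
\Omega=\{z\ne0:z\in\Gamma(2B\norm z)\}.
\]
This set has finitely many points in each ball.

Let $\kappa_k^*$ be the measure obtained from the pair measure of $X_k$ by replacing each $y-x$ with $y^*-x^*$. By~\eqref{eq:round}, $\kappa_k^*$ also converges vaguely to $\kappa$. Thus $\kappa$ is supported on $\Omega$, and
\begin{equation}\label{eq:atoms}
\kappa_k^*(\{z\})\longrightarrow\kappa(\{z\})\qquad(z\in\Omega).
\end{equation}
Put $\mu(r)=\kappa(\{z:\norm z=r\})$, and call $r$ \emph{frequent} if $\mu(r)>0$. A bounded interval contains only finitely many frequent distances.

\medskip\noindent\emph{Frequent distances are commensurable.}
Let $\varphi:\R\to\R$ be $\Q$-linear, and define $u_k(x)=\varphi(x^*)$ on $P_k$. Although $\varphi$ may be discontinuous, \eqref{eq:round} gives
\[
\norm{u_k(y)-u_k(x)}\le B\norm{y-x}\max_i\norm{\varphi(v_i)}.
\]
We can therefore extend the $u_k$ to $\R^n$ with a common Lipschitz constant. Similarly, $\norm{\varphi(z)}=O(\norm z)$ on $\Omega$. By~\eqref{eq:dehn}, $\varphi(r)=O(r)$ for frequent $r$. Along a subsequence, the numbers $\lambda_k$ in~\eqref{eq:lambda} converge to some $\lambda$.

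Let $a\in\mathcal A$ and $f=f_a$. In~\eqref{eq:variation} we have $w=\varphi(y^*-x^*)$. For pairs at bounded distance, we may replace $y-x$ by $y^*-x^*$ with an error that tends uniformly to zero. The remaining pairs are controlled by~\eqref{eq:tail}. Using~\eqref{eq:atoms}, we obtain
\[
\sum_{z\in\Omega}\kappa(\{z\})\,|f'(\norm z)|\,\bigl(\norm{z+\eps\varphi(z)}-(1+\eps\lambda)\norm z\bigr)\le A\eps^2.
\]
Apply~\eqref{eq:dehn}, divide by $\eps$, and let $\eps\to0$. Replacing $u_k$ by $-u_k$ gives the reverse inequality. Hence
\begin{equation}\label{eq:dirichlet}
\sum_r\mu(r)\bigl(\varphi(r)-\lambda r\bigr)f_a'(r)=0\qquad(a\in\mathcal A).
\end{equation}

After division by $-a$, the left side is one of the Dirichlet series
\[
\sum_r\mu(r)\bigl(\varphi(r)-\lambda r\bigr)e^{-ar},\qquad
\sum_r\mu(r)\bigl(\varphi(r)-\lambda r\bigr)r^{-a-1}.
\]
These converge absolutely, and are holomorphic, for $\operatorname{Re}a>0$ and $\operatorname{Re}a>n$ respectively. Since $\lambda$ does not depend on $a$, the identity theorem shows that the series vanishes identically. If it had a nonzero coefficient, the one with the least $r$ would dominate as $a\to\infty$. Therefore
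\[
\varphi(r)=\lambda r\qquad\text{for every frequent }r.
\]
If two frequent distances $r,r'$ were linearly independent over $\Q$, we could choose $\varphi$ with $\varphi(r)=0$ and $\varphi(r')=1$, contradicting this identity. Thus there is a number $\theta>0$ such that all frequent distances in $(0,2R]$ belong to $\theta\Z$.

\medskip\noindent\emph{Finding corner pairs.}
Consider
\[
\Lambda=\{z\in\R^n:s\cdot z\in\theta\Z\text{ for all }s\in S\}.
\]
As $S$ is rational and spans $\R^n$, this is a lattice commensurable with $\theta\Z^n$. It contains a nonzero multiple $v$ of a vertex of the unit ball, and $\Z v\subset W$.

Call a pair of distinct points $x,y\in X_k$ \emph{rare} if $\norm{x-y}\le R$ and $\norm{x^*-y^*}$ is not frequent. By~\eqref{eq:atoms}, there are $o(L_k^n)$ rare pairs. Fix a positive integer $\ell$, and group the cells into cubical blocks of $\ell^n$ cells. A block is \emph{good} if its closed $R$-neighborhood lies in $Q_{L_k}$ and contains no rare pair. Each rare pair spoils a bounded number of blocks. The number of good blocks is therefore $(1-o(1))(L_k/\ell R_0)^n$.

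Let $x,y$ be the chosen points of two adjacent cells in a good block. For $s\in S$, take $p$ as in~\eqref{eq:witness}. The vectors $x^*-p^*$ and $y^*-p^*$ belong to a fixed finite set, and lie within $\eta_kR$ of the closed cone $\Delta_s$. For large $k$, they belong to $\Delta_s$. Their norms are frequent and at most $2R$, so
\[
s\cdot(x^*-y^*)=\norm{x^*-p^*}-\norm{y^*-p^*}\in\theta\Z.
\]
It follows that the $\ell^n$ distinct points $p_b^*$ of the block lie in one coset of $\Lambda$.

By~\eqref{eq:round}, these points also lie in a ball of radius $O(\ell)$. Within a coset of $\Lambda$, such a ball meets only $O(\ell^{n-1})$ cosets of $\Z v$. The implied constants are independent of $\ell$ and $k$. If $\ell$ was chosen large enough, every good block consequently contains two points whose rounded difference is a nonzero multiple of $v$ of norm $O(\ell)$.

Thus $\kappa_k^*$ gives mass bounded away from zero to a fixed finite subset of $W\cap\Omega$. By~\eqref{eq:atoms}, $\kappa(W)>0$. Since $\mathcal A$ is nonempty, this contradicts Corollary~\ref{cor:corner}.
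\end{proof}

The constant sequence gives Main Result~\ref{main:space}.

\begin{corollary}\label{cor:periodic}
Let $P\subset\R^n$ be separated and $R_0$-dense for some $R_0$, and suppose that it has finitely many distances in each bounded interval. For either family, the parameters $a$ for which $P$ is a ground state of $f_a$ have no accumulation point in the parameter interval. In particular, no periodic set and no Delone set of finite local complexity is universally optimal.
\end{corollary}

\begin{proof}
We may assume that $P$ has density one. Choose $L_k\to\infty$ such that the sets $P\cap Q_{L_k}$ form a regular sequence. This sequence is $f$-minimizing whenever $P$ is a ground state of $f$, so Theorem~\ref{thm:few} applies with $P_k=P$. Finite local complexity means that $P-P$ has finitely many points in each ball. Periodic sets have this property, and it implies the assumption on distances.
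\end{proof}

In dimension one the norm has no nonzero corner vectors, and $\Z$ is universally optimal~\cite{CK}. The following example shows that both obstructions are needed in higher dimensions.

\begin{example}
Give $\R^2$ the $\ell_1$ norm. All distances in $\Z^2$ are commensurable, but its points share coordinates. By Corollary~\ref{cor:corner}, it is not a ground state of any potential. Now let $\tau=(1+\sqrt5)/2$, and consider the lattice generated by $(1,\tau)$ and $(-\tau,1)$, rescaled to density one. It is also invariant under a quarter turn, and no two of its points share a coordinate. Before rescaling, however, it has the incommensurable distances $1+\tau$ and $2\tau$. Identity~\eqref{eq:dirichlet} prevents it from being optimal on any interval of parameters.
\end{example}

\section{Arbitrary configurations in the plane}\label{sec:plane}

The planar $\ell_1$ ball is a square, so a minimizer for steep potentials must come from a tiling. This replaces the assumption on distances.

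We need the classical fact that a tiling of $\R^2$ by translates of a unit square consists of complete rows or of complete columns. To see this, suppose that two squares share part, but not all, of a horizontal side. Each of the two resulting notches forces the position of the next square. Repeating this in both directions gives two complete rows. The squares touching the far side of a complete row form another complete row, so the whole tiling consists of rows. The vertical case is the same, and if neither case occurs the tiling is a grid.

\begin{theorem}\label{thm:plane}
Give $\R^2$ the $\ell_1$ norm. No regular sequence is $e^{-ar}$-minimizing for an unbounded set of parameters $a$.
\end{theorem}

\begin{proof}
Suppose that $(\X_k)$ is such a sequence. Choose an index $j$ and a point $w\in Q_{L_k}$ uniformly at random. The $\delta$-separated sets form a compact space under vague convergence of counting measures. Along a subsequence, the random sets $X_{k,j}-w$ therefore converge in law to a translation invariant random set $\Pi$. For continuous functions $\chi$ and $g$ of compact support,
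\begin{equation}\label{eq:stationary}
\E\sum_{x\in\Pi}\chi(x)=\int\chi,\qquad
\E\sum_{\substack{x,y\in\Pi\\x\ne y}}\chi(x)g(y-x)=\int\chi\cdot\int g\,d\kappa.
\end{equation}
Indeed, both sums are bounded continuous functions of the set, and the corresponding identities for the samples hold up to $o(1)$.

Use the coordinates $\xi=(x_1+x_2)/\sqrt2$ and $\zeta=(x_1-x_2)/\sqrt2$. This change preserves area and periodicity. After absorbing a factor $\sqrt2$ into $a$, we may take the norm to be $\max(|\xi|,|\zeta|)$. Comparison with the integer lattice in these coordinates gives
\[
\int e^{-a\norm z}\,d\kappa\le e(f_a)=O(e^{-a})
\]
for arbitrarily large $a$. Hence $\kappa(\{\norm z<1\})=0$. Almost surely, the unit squares centered at the points of $\Pi$ have disjoint interiors. Since $\Pi$ has intensity one, they cover almost every point. Their union is closed, so they tile the plane.

On the translation invariant event that this tiling does not consist of rows, exchange $\xi$ and $\zeta$. We obtain a translation invariant random row tiling with centers $\Pi'$. Let $\kappa'$ be its pair measure, defined as in~\eqref{eq:stationary}. The exchange is an isometry, so $\kappa'$ has the same energies as $\kappa$.

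Take $m_k$ independent copies of $\Pi'\cap Q_k$. Their expected density is one, and their expected pair measure converges vaguely to $\kappa'$ as $k\to\infty$. By the law of large numbers, we can choose $m_k$ and a realization so that the density, and the integrals of the first $k$ functions in a countable convergence-determining family, are within $1/k$ of their expectations. This gives a regular sequence with limit $\kappa'$. It is minimizing for the same unbounded set of parameters.

By Corollary~\ref{cor:corner}, $\kappa'$ gives no mass to the lines $|\xi|=|\zeta|$. In a row tiling, each center has two centers at distance one in its own row. In each adjacent row, exactly two centers have relative position $-1\le\xi<1$. Thus, with $\chi_0(z)=\sign(|\zeta|-|\xi|)$,
\[
\int_{\norm z=1}\chi_0\,d\kappa'=4-2=2.
\]

Apply Proposition~\ref{prop:variation} to the linear map $u(\xi,\zeta)=(-\xi,\zeta)$. It has $\lambda=0$, and
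\[
\norm{z+\eps u(z)}\ge\norm z+\eps\chi_0(z)\norm z.
\]
Letting $k\to\infty$ and then $\eps\to0$ gives
\[
\int e^{-a\norm z}\chi_0(z)\norm z\,d\kappa'\le0
\]
for arbitrarily large $a$. Multiply by $e^a$ and let $a\to\infty$. Since $\kappa'$ is supported on $\norm z\ge1$, dominated convergence gives $2\le0$, a contradiction.
\end{proof}

\section{Universally optimal codes in $\Z_q^n$}\label{sec:tori}

From now on the norm is $\ell_1$. The Lee distance between two words is the least $\ell_1$ distance between their lifts to $\Z^n$. Write $d(C)$ for the minimum distance of a code. We call $C$ \emph{exponentially optimal} if it minimizes the energy of $c^r$, among codes of the same size, for every $0<c<1$. All universally optimal codes have this property, and it is the only one that we use.

The following lemma turns sparse optimal codes into a minimizing sequence.

\begin{lemma}\label{lem:transfer}
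Let $C_k\subseteq\Z_{q_k}^n$ be exponentially optimal codes of sizes $M_k$, with $M_k\to\infty$ and $M_k/q_k^n\to0$. Put
\[
L_k=M_k^{1/n},\qquad h_k=q_k/L_k,\qquad
P_k=h_k^{-1}\{x\in\Z^n:x\bmod q_k\in C_k\}.
\]
After passing to a subsequence, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d(C_k)\ge h_k/2$, and $P_k$ is $1/2$-separated.
\item $P_k$ is $R_0$-dense, where $R_0$ depends only on $n$.
\item The sets $X_k=P_k\cap Q_{L_k}$ form a regular sequence that is $e^{-ar}$-minimizing for all $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $k$ and assume that it is large. Both $L$ and $h$ tend to infinity. Put $m=\lceil L\rceil$ and $g=\lfloor q/m\rfloor$, so that $g\ge h/2$.

The grid $\{0,g,\ldots,(m-1)g\}^n$ has at least $M$ points and minimum Lee distance $g$. Some $M$-point code therefore has energy at most $(M-1)c^g$ for the potential $c^r$. If $d(C)<g$, the energy of $C$ is at least $2c^{g-1}/M$, which is larger for small $c$. Hence $d(C)\ge g$. Different lifts of one word have distance at least $q\ge h$, and (i) follows.

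For (ii), divide $[0,q)^n$ into $(m-1)^n<M$ cubes of side at most $2h$. One of them contains two codewords. With $c=e^{-1/h}$, some $x\in C$ thus satisfies
\[
\sum_{y\in C\setminus\{x\}}c^{d_L(x,y)}\ge e^{-2n}.
\]
Suppose that an open cube of side $R_0\ge4$ misses $P$. Choose $w\in\Z^n$ with $w/h$ within distance one of its center. Then $w/h$ has distance at least $R_0/2-1$ from $P$. By (i) and~\eqref{eq:tail},
\[
\sum_{y\in C}c^{d_L(w,y)}\le\sum_{y\in P}e^{-\norm{y-w/h}}=O(1/R_0),
\]
with a constant depending only on $n$. If $R_0$ is large, replacing $x$ by $w$ lowers the energy. This proves (ii).

Since $|X_k|=L_k^n$, a subsequence is regular. Fix $a>0$, and put $f(r)=e^{-ar}$ and $\tilde f(r)=e^{-ar/h}$. Lee distance is at most the distance between any two lifts, so
\begin{equation}\label{eq:cut}
H_f(X_k)\le M E_{\tilde f}(C).
\end{equation}
Let $P'$ be a periodic set of density one, and let $0<\gamma<1$. The set $\gamma P'$ has density $\gamma^{-n}>1$, so it contains an $M$-point subset $Y$ of $Q_{L-\sqrt L}$. The set $Y+L\Z^n$ is separated, uniformly in $k$. Round $hY$ down in each coordinate. For distinct $y,y'\in Y$,
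\[
d_L(\lfloor hy\rfloor,\lfloor hy'\rfloor)\ge h\min_{b\in\Z^n}\norm{y-y'+Lb}-n>0.
\]
The rounded points thus form an $M$-point code $C'$. Every vector $y-y'+Lb$ with $b\ne0$ has norm at least $\sqrt L$. By~\eqref{eq:tail},
\[
E_{\tilde f}(C)\le E_{\tilde f}(C')\le e^{an/h}\Bigl(\frac{H_f(Y)}M+o(1)\Bigr)\le\gamma^{-n}E_f(\gamma P')+o(1).
\]
Together with~\eqref{eq:cut}, this gives $\int f(\norm z)\,d\kappa\le\gamma^{-n}E_f(\gamma P')$. Let $\gamma\to1$, and take the infimum over $P'$.
\end{proof}

We can now prove the general statement about codes.

\begin{theorem}\label{thm:codes}
For every $n\ge2$ there is a number $R(n)$, and for every $t\ge1$ a number $K(n,t)$, with the following property. Let $C\subseteq\Z_q^n$ be exponentially optimal, and suppose that at most $t$ distinct distances between its words lie in $(0,R(n)\,d(C)]$. Then
\[
|C|\le K(n,t)\qquad\text{or}\qquad|C|\ge q^n/K(n,t).
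\]
If $n=2$, the same conclusion holds with an absolute constant and without any assumption on the distances.
\end{theorem}

\begin{proof}
Take $R_0$ from Lemma~\ref{lem:transfer} and the corresponding $R$ from Theorem~\ref{thm:few}. Put $R(n)=2R$. If no $K(n,t)$ exists, there are codes satisfying the hypothesis with $M_k\to\infty$ and $M_k/q_k^n\to0$. Apply Lemma~\ref{lem:transfer}.

Once $L_k>2R$, a difference of two points of $P_k$ with norm at most $R$ comes from an integer vector of norm less than $q_k/2$. The norm of that vector is its Lee weight, and is at most $Rh_k\le2R\,d(C_k)$. Hence $P_k$ has at most $t$ distances in $(0,R]$. Part (iii) of the lemma now contradicts Theorem~\ref{thm:few}.

For $n=2$, part (iii) contradicts Theorem~\ref{thm:plane}, which requires no hypothesis on distances.
\end{proof}

Recall that the \emph{Fourier linear program} minimizes $\sum_{z\ne0}A(z)f(d_L(z,0))$ over the even functions $A\ge0$ on $\Z_q^n$ that have $A(0)=1$, total mass $M$, and nonnegative Fourier transform. The normalized difference distribution of every $M$-point code is feasible, see~\cite[Section~2]{Zhang}.

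\begin{corollary}\label{cor:invariant}
For each $n\ge2$ there is a constant $K(n)$ such that $|C|\le K(n)$ or $|C|\ge q^n/K(n)$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C\subseteq\Z_q^n$ is exponentially optimal and distance invariant.
\item $C$ is an exponentially optimal subgroup of $\Z_q^n$.
\item $C$ attains the Fourier linear program for every potential $c^r$, $0<c<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $R=R(n)$ and $d=d(C)$, and fix a lift of a codeword $x$. The codewords within distance $Rd$ of $x$ have lifts within $\ell_1$ distance $Rd$ of it, and these lifts are $d$-separated. Comparing volumes bounds their number by $(2R+1)^n$. In a distance invariant code, every distance occurs from $x$. Theorem~\ref{thm:codes} with $t=\lfloor(2R+1)^n\rfloor$ therefore proves (i). Subgroups are distance invariant, which gives (ii).

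In case (iii), the code is exponentially optimal. We show that it is distance invariant, as Cohn and Zhao did in Hamming space~\cite{CZ}. Fix $c$. Linear programming duality and complementary slackness give an even function $g=\sum_u\widehat g(u)\chi_u$, where the $\chi_u$ are the characters of $\Z_q^n$, such that
\[
g(x-y)=c^{d_L(x,y)}\quad(x\ne y\in C),\qquad
\widehat g(u)\sum_{y\in C}\chi_u(y)=0\quad(u\ne0).
\]
For every $x\in C$, it follows that
\[
\sum_{y\in C\setminus\{x\}}c^{d_L(x,y)}=\sum_{y\in C}g(x-y)-g(0)=|C|\,\widehat g(0)-g(0).
\]
The polynomial on the left is thus independent of $x$ for all $0<c<1$. Its coefficients are independent of $x$ as well, so (i) applies.
\end{proof}

The same proof covers codes with a bounded number of different distance distributions from their words, and so covers unions of boundedly many cosets. It also applies after words have been deleted from such a code, provided that the minimum distance is unchanged and the smaller code is exponentially optimal.

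For a linear code, let $\Lambda_C\subseteq\Z^n$ be its inverse image. In the second alternative of Corollary~\ref{cor:invariant}, $\Lambda_C$ has index at most $K(n)$ in $\Z^n$. In the first, $\Z^n$ has index at most $K(n)$ in $q^{-1}\Lambda_C$. Only finitely many lattices satisfy either condition, which proves the finiteness assertion in the introduction.

In the second alternative, the minimum distance is at most $2K(n)$ whenever $|C|\ge2$. Indeed, the disjoint balls of radius $\lfloor(d-1)/2\rfloor$ around the codewords each contain at least $d/2$ points. Thus the universally optimal codes covered by the corollary have either bounded size or bounded minimum distance.

\begin{example}
The perfect code of radius $r$ of Golomb and Welch~\cite{GW} is a subgroup of index $2r^2+2r+1$ in $\Z_q^2$, where $q$ is any multiple of this index. Its size is at least its index. For $r=1$ and $q=5$, it is universally optimal~\cite[Section~6]{Zhang}. For all sufficiently large $r$ and every admissible $q$, Theorem~\ref{thm:codes} shows that it is not, although it is a perfect packing.
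\end{example}

Both alternatives in our theorems occur for arbitrarily large alphabets. Checkerboards give the second for every even $q$~\cite{Zhang}. The first is realized by Xu's equidistant codes~\cite{Xu}, and these also show that the constant must grow with $n$.

\begin{example}
Suppose that $p=2n+1$ is prime and divides $q$, and let
\[
C=\Bigl\{\frac qp(j,2j,\ldots,nj):0\le j<p\Bigr\}\subseteq\Z_q^n.
\]
Every nonzero word has weight $qn(n+1)/(2p)$. On the circle $\R/q\Z$, the distance between two points is half the measure of the set of half-circles that separate them. A half-circle separates at most $n(n+1)$ pairs among $p$ points. The sum of the distances over unordered pairs in any $p$-point code is therefore at most $qn^2(n+1)/2$, and $C$ attains this value. Since $C$ is equidistant, Jensen's inequality shows that it minimizes the energy of every nonincreasing convex potential. In particular, $C$ is universally optimal. Letting $q\to\infty$ gives $K(n)\ge2n+1$.
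\end{example}

\end{document}
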